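\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}
\title[Optimal dissipation without exponential mixing]{Optimal Enhanced Dissipation Without Exponential Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

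\begin{abstract}
We study a passive scalar with diffusivity $\kappa$ that is advected by a steady incompressible flow. The dissipation time of a Lipschitz flow is at least of order $\abs{\ln\kappa}$, and the standard examples attaining this order are all exponentially mixing. We show that optimal dissipation does not force exponential mixing. Explicitly, we construct a steady $C^\infty$ flow on a closed five dimensional manifold whose dissipation time is $O(\abs{\ln\kappa})$, but whose mixing rate is no faster than $e^{-C\sqrt t}$. For the same flow, the decay rate of the scalar remains of order $1/\abs{\ln\kappa}$ up to times of order $\abs{\ln\kappa}^2$.

The example is a cellular flow that is stirred, away from its saddles, by shears which are switched on and off by a geodesic flow.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Stirring a fluid creates small scales in a solute, and these are quickly removed by diffusion. The standard model for this is the advection diffusion equation
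\begin{equation}\label{e:ad}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta
\end{equation}
on a closed Riemannian manifold $M$. Here $\kappa\geq0$ is the diffusivity, and $u$ is a divergence free velocity field, which in this paper is independent of time. We normalize the volume to be $1$, and write $S_\kappa(t)$ for the solution operator of~\eqref{e:ad} on the space $\dot L^2$ of mean-zero functions. Unlabeled norms are $L^2$ norms, or operator norms on $L^2$.

There are two common measures of how well $u$ stirs. The \emph{mixing rate} concerns the equation without diffusion, and is defined by
\[
h(t)=\sup\bigl\{\abs{\ip{S_0(t)f,g}} : f,g\in\dot L^2,\ \norm{f}_{H^1}\le1,\ \norm{g}_{H^1}\le1\bigr\}.
\]
The flow is \emph{exponentially mixing} if $h(t)\le De^{-\gamma t}$ for some $D,\gamma>0$. The \emph{dissipation time} concerns $\kappa>0$, and is defined by
\[
\tdis=\inf\bigl\{t\ge0:\norm{S_\kappa(t)}\le\tfrac12\bigr\}.
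\]
Without stirring $\tdis$ is of order $1/\kappa$. For a Lipschitz flow $h$ decays at most exponentially, and $\tdis\geq c\abs{\ln\kappa}$ (see~\cite{Poo96,MD18,Sei23}). A flow with $\tdis=O(\abs{\ln\kappa})$ is said to have \emph{optimal enhanced dissipation}.

Relating $h$ to $\tdis$ is a basic problem in this subject (see the survey~\cite{CCIM24}), and most results go from mixing to dissipation. Weakly mixing flows have $\tdis=o(1/\kappa)$~\cite{CKRZ08}. Exponentially mixing Lipschitz flows have $\tdis=O(\abs{\ln\kappa}^2)$~\cite{FI19,CDE20}, although this can fail for flows that are only continuous~\cite{CIRS25}. The optimal order $\abs{\ln\kappa}$ has been obtained for several classes of random flows~\cite{BBP21,CIS25,ACF26}, for a time periodic Lipschitz flow~\cite{ELM25}, and for contact Anosov flows~\cite{TZ23}. Each of these flows is also exponentially mixing.

Much less is known about the converse. Constantin, Kiselev, Ryzhik and Zlato\v s~\cite{CKRZ08} found a flow with $\tdis=o(1/\kappa)$ that is not weakly mixing, but their result gives no rate. This leaves the following question.
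\begin{quote}
\emph{Is a smooth steady flow with optimal enhanced dissipation necessarily exponentially mixing?}
\end{quote}
Steadiness matters here, since a time dependent flow can be run backwards to undo its own mixing. The usual ways to slow down mixing, such as walls or neutral fixed points~\cite{BZ26}, do not help. They hold a blob of size $r$ in place for a time that is polynomial in $1/r$, and so they slow down dissipation as well.

Our main result answers the question in the negative.

\begin{theorem}\label{t:main}
There exist a closed five dimensional Riemannian manifold $M$, a steady divergence free velocity field $u\in C^\infty$ on $M$, and a constant $C$ such that
\begin{gather}
\label{e:tdis}\tdis\le C\abs{\ln\kappa}\quad\text{for all sufficiently small }\kappa>0,\\
\label{e:slow}h(t)\ge e^{-C\sqrt t}\quad\text{for all sufficiently large }t.
\end{gather}
\end{theorem}

\begin{remark}
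The manifold is the product of $\T^2$ with the unit tangent bundle of a hyperbolic surface, and the theorem holds for every Riemannian metric on it (Remark~\ref{r:metric}, below). The slow mixing is not caused by rough data, as a generic $C^\infty$ initial condition is not mixed exponentially (Remark~\ref{r:generic}).
\end{remark}

In the examples cited above, the bound on $\tdis$ usually comes with an estimate of the form
\begin{equation}\label{e:uniform}
\norm{S_\kappa(t)}\le C\kappa^{-N}e^{-\gamma t},
\end{equation}
where $\gamma>0$ is independent of $\kappa$. In this case the logarithm only measures an initial transient. Our second result shows that~\eqref{e:uniform} does not follow from~\eqref{e:tdis} either.

\begin{theorem}\label{t:rate}
For the flow constructed in the proof of Theorem~\ref{t:main}, there exist $c,C>0$ such that for all sufficiently small $\kappa>0$ we have
\[
c\exp\Bigl(\frac{-Ct}{\abs{\ln\kappa}}\Bigr)\le\norm{S_\kappa(t)}\le C\exp\Bigl(\frac{-ct}{\abs{\ln\kappa}}\Bigr)
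\quad\text{for }0\le t\le c\abs{\ln\kappa}^2 .
\]
\end{theorem}

We now describe the mechanism. Consider the cellular flow on $\T^2$ with stream function $H=\sin p\sin q$, and stir it with alternating shears, as in~\cite{Pie94}. The shears vanish near the saddles, and only act when an auxiliary geodesic flow visits a small set. A particle in the layer $\{\abs H\le r\}$ spends most of its time near the saddles, and is exposed to the shears once every $\abs{\ln r}$ units of time. At each exposure, there is a fixed probability that the shears are off. The mass that stays in the layer until time $t$ is thus about
\[
r\exp\Bigl(\frac{-Ct}{\abs{\ln r}}\Bigr),
\]
and optimizing in $r$, as for Lifshitz tails, gives~\eqref{e:slow}. Diffusion, however, destroys all layers thinner than $\sqrt\kappa$. The longest remaining lifetime is of order $\abs{\ln\kappa}$, which suggests~\eqref{e:tdis}.

The difficulty is in proving~\eqref{e:tdis}. The geodesic flow needs time $\abs{\ln\kappa}$ to amplify the noise, and a particle needs time $\abs{\ln\kappa}$ to leave a saddle. We must show that these two times add, and do not multiply. We first use an invariance principle for defect measures to show that a slowly decaying solution concentrates at the saddles. We then use a Lyapunov function to show that it cannot.

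We end with three questions that our proof leaves open.
\begin{enumerate}
\item Is the exponent $1/2$ in~\eqref{e:slow} extremal? That is, does~\eqref{e:tdis} imply $h(t)\le Ce^{-c\sqrt t}$ for smooth steady flows? We do not prove an upper bound on $h$, even for our example.
\item Is there such an example in three dimensions, or on a flat torus?
\item Is there a real analytic example? Our shears vanish on open sets, and the proof of~\eqref{e:slow} relies on this.
\end{enumerate}

\subsection*{Plan of this paper}
In Section~\ref{s:example} we construct $u$, and reduce both theorems to a resolvent bound (Proposition~\ref{p:res}) and a lower bound on correlations (Proposition~\ref{p:lower}). Section~\ref{s:flow} collects estimates on the stochastic flow. Proposition~\ref{p:lower} is proved in Section~\ref{s:lower}. In Section~\ref{s:res} we split Proposition~\ref{p:res} into two lemmas, which are proved in Sections~\ref{s:conc} and~\ref{s:escape}.

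\section{The example (Theorems~\ref{t:main} and~\ref{t:rate})}\label{s:example}

\subsection{The velocity field}
The manifold is $M=B\times\T^2$, where $\T=\R/2\pi\Z$. We denote its points by $(x,y)$, with $y=(p,q)$.

To define $B$, fix a closed hyperbolic surface that has closed geodesics of lengths $1$ and $\sqrt2$. Let $B=\Gamma\backslash\SL_2(\R)$ be its unit tangent bundle, and $m$ be the Haar probability measure on $B$. Set
\[
X=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
Y^+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
Y^-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
a_t=e^{tX},\quad n^\pm_s=e^{sY^\pm}.
\]
We identify a traceless matrix $N$ with the vector field generating $x\mapsto xe^{sN}$. The geodesic flow is $x\mapsto xa_t$, and
\begin{equation}\label{e:comm}
n^\pm_sa_t=a_tn^\pm_{se^{\mp t}}.
\end{equation}
We give $M$ the metric in which $X,Y^+,Y^-,\partial_p,\partial_q$ are orthonormal, so that $\Delta$ is the sum of their squares.

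On $\T^2$ define
\[
H=\sin p\sin q,\quad v=\varepsilon(-\sin p\cos q,\ \cos p\sin q),\quad d(y)=\max\{\abs{\sin p},\abs{\sin q}\}.
\]
The flow $\varphi_t$ of $v$ preserves area and $H$, and its set of saddles is $\Sigma=\{d=0\}$. We call the eight components of $\{H=0\}\setminus\Sigma$ \emph{edges}. Let $F\colon\T\to[0,1]$ be a smooth function that is positive exactly where $\abs{\sin}>1/2$, and define the shears
\[
w_1=(0,F(p)),\qquad w_2=(F(q),0),\qquad w_3=\sqrt2\,w_1,\qquad w_4=\sqrt2\,w_2 .
\]

We now choose where the shears are switched on. Let $\gamma_-,\gamma_+\subset B$ be closed orbits with periods $1$ and $\sqrt2$. Infinitely many orbits are asymptotic to $\gamma_-$ in the past and to $\gamma_+$ in the future. Pick points $x_0,\dots,x_4$ on five of them, and let $K$ be the (compact) union of these five orbits and $\gamma_\pm$. For $i\in\{1,\dots,4\}$ define the tubes
\[
\cT_i=\bigl\{x_in^+_{s'}n^-_sa_\tau:\ \abs s,\abs{s'}\le5\delta,\ -R-2\le\tau\le2\bigr\}.
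\]
Given $R$, we can choose $\delta$ so small that the tubes are disjoint, $(s,s',\tau)$ are coordinates on each of them, and $K\cap\cT_i=\{s=s'=0\}$. In these coordinates $X=\partial_\tau$ and $Y^-=e^{-\tau}\partial_s$.

Let $b(s)=\exp(-s^2/(1-s^2))$ for $\abs s<1$, and $b(s)=0$ otherwise. Fix $\beta\in C_c^\infty((0,1))$ with integral $1$. For $x\in\cT_i$ define
\[
\alpha(x)=\varepsilon\delta^3\,b(s/\delta)\,b(s'/\delta),\qquad
V(x,\cdot)=v+\alpha(x)\beta(\tau)\,(\varphi_\tau)_*w_i ,
\]
and set $V(x,\cdot)=v$ outside the tubes. Our velocity field is
\begin{equation}\label{e:u}
u(x,y)=\bigl(X,\ V(x,y)\bigr).
\end{equation}
It is smooth and divergence free. Let $O\subset B$ be the support of $\alpha\beta$. For small $\varepsilon$ we have
\begin{equation}\label{e:quiet}
V(x,y)=v(y)\quad\text{whenever }x\notin O\text{ or }d(y)<\tfrac25 .
\end{equation}
Inside $\cT_i$ the variable $z=\varphi_{-\tau}(y)$ satisfies $\dot z=\alpha\beta w_i(z)$. Thus crossing the tube replaces $z$ by $e^{\alpha w_i}(z)$, where $e^{tw}$ denotes the flow of $w$.

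The parameters are chosen in the order $\varepsilon$, $R$, $\delta$. Since $\norm V_{C^3(M)}\le C\varepsilon$ with $C$ independent of $R$ and $\delta$, we can fix $\varepsilon\le1/20$ so that the Gr\"onwall estimates below hold with rate $1/8$. We then take $R$ to be larger than the constant $R_0$ in the next lemma, and large enough for~\eqref{e:err}, below.

\begin{lemma}\label{l:cell}
There exists $R_0$ such that if $d(y)\ge1/4$, then
\[
d(\varphi_t(y))<\tfrac14\quad\text{whenever}\quad R_0\le\abs t\le10\ln\frac1{\abs{H(y)}} .
\]
\end{lemma}
\begin{proof}
There is nothing to prove unless $\abs{H(y)}\le e^{-R_0/10}$. For such $y$, the streamline meets $\{d\ge1/4\}$ in arcs that run along edges, and each arc is crossed in time at most $C/\varepsilon\le R_0$. At the end of an arc one of $\abs{\sin p}$, $\abs{\sin q}$ equals $4\abs H$, and it has to grow to $1/4$ before the next arc begins. Its logarithmic derivative is at most $\varepsilon$, and so this takes time at least $20\ln(1/(16\abs H))\ge10\ln(1/\abs H)$.
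\end{proof}

\subsection{Proofs of the theorems}
From now on $u$ is given by~\eqref{e:u}, constants may depend on $u$, and we write
\[
L=\abs{\ln\kappa},\qquad\cL=u\cdot\nabla+\kappa\Delta .
\]
Note that $S_\kappa(t)$ is the adjoint of $e^{t\cL}$. Both theorems follow from the next two propositions.

\begin{proposition}\label{p:res}
There exists $c>0$ such that for all sufficiently small $\kappa>0$, all $\lambda\in\R$, and all complex valued mean-zero $f\in H^2(M)$, we have
\[
\norm{(\cL-i\lambda)f}\ge\frac cL\norm f .
\]
\end{proposition}

\begin{proposition}\label{p:lower}
There exist $c,C>0$ and, for all sufficiently small $r>0$, mean-zero functions $\theta_r$ with $\norm{\theta_r}=1$ and $\norm{\theta_r}_{C^k}\le C_kr^{-k-1}$ for every $k$, such that if $\kappa=0$ or $\kappa=r^{100}$ then
\[
\ip{S_\kappa(t)\theta_r,\theta_r}\ge c\exp\Bigl(\frac{-Ct}{\abs{\ln r}}\Bigr)\quad\text{for }0\le t\le c\abs{\ln r}^2 .
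\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:rate}]
We use the following theorem of Wei~\cite{Wei21}. If $-\cL$ is $m$-accretive on a Hilbert space, and $\norm{(\cL-i\lambda)f}\ge\gamma\norm f$ for all $\lambda\in\R$ and all $f$ in its domain, then $\norm{e^{t\cL}}\le e^{-\gamma t+\pi/2}$. With Proposition~\ref{p:res}, this gives~\eqref{e:tdis} and the upper bound in Theorem~\ref{t:rate}. The lower bound in Theorem~\ref{t:rate} is Proposition~\ref{p:lower} with $r=\kappa^{1/100}$. Finally, take $\kappa=0$ and choose $r$ so that $t=c\abs{\ln r}^2$. Proposition~\ref{p:lower} gives $h(t)\ge c'r^4e^{-Ct/\abs{\ln r}}$, which implies~\eqref{e:slow}.
\end{proof}

\begin{remark}\label{r:metric}
Theorem~\ref{t:main} holds for any metric on $M$. By Moser's theorem we may assume that the new metric has the same normalized volume, and then~\eqref{e:slow} is unaffected. Let $\Delta'$ be the new Laplacian, suppose $(u\cdot\nabla+\kappa\Delta'-i\lambda)f=g$ with $f\in\dot L^2$, and solve $(\cL-i\lambda)^*\tilde f=f$. Proposition~\ref{p:res} and the energy identities give $\norm{\tilde f}\le CL\norm f$, $\kappa\norm{\nabla\tilde f}^2\le CL\norm f^2$ and $\kappa\norm{\nabla f}^2\le C\norm g\norm f$. Hence
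\[
\norm f^2=\ip{g,\tilde f}+\kappa\ip{(\Delta-\Delta')f,\tilde f}\le CL\norm g\norm f+C\bigl(L\norm g\norm f^3\bigr)^{1/2},
\]
and so Proposition~\ref{p:res} also holds for $\Delta'$.
\end{remark}

\begin{remark}\label{r:generic}
The set of smooth mean-zero $\theta$ with $\norm{S_0(t)\theta}_{H^{-1}}\le ne^{-t/n}$ for all $t\geq0$ is closed, convex and symmetric. If it had an interior point, then we would have $\norm{S_0(t)\theta}_{H^{-1}}\le Ce^{-t/n}\norm\theta_{C^k}$ for some $k$ and all $\theta$. This contradicts Proposition~\ref{p:lower}. Thus the smooth data that are mixed exponentially form a meager set.
\end{remark}

\section{The stochastic flow}\label{s:flow}

Let $(W^1,W^2,W^3)$ and $W$ be independent Brownian motions in $\R^3$ and $\R^2$. Define $g_t\in\SL_2(\R)$ by $g_0=I$ and
\[
dg_t=g_tX\,dt+\sqrt{2\kappa}\,g_t\circ\bigl(X\,dW^1_t+Y^+dW^2_t+Y^-dW^3_t\bigr).
\]
For $x\in B$, let $\Phi^x_{s,t}$ be the flow on $\T^2$ of the equation
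\[
dy_t=V(xg_t,y_t)\,dt+\sqrt{2\kappa}\,dW_t .
\]
The process $Z_t(x,y)=(xg_t,\Phi^x_{0,t}(y))$ has generator $\cL$, and $Z_t$ preserves volume for every realization of the noise. Since $y_t-\sqrt{2\kappa}W_t$ solves an ODE, Gr\"onwall's lemma shows that $\psi=(\Phi^x_{s,t})^{\pm1}$ satisfies
\begin{equation}\label{e:gron}
\norm{D\psi}_{L^\infty}\le e^{\abs{t-s}/8},\qquad\norm{\psi_*w}_{C^1}\le e^{\abs{t-s}/8}\norm w_{C^1},
\end{equation}
for every vector field $w$ on $\T^2$. The same bounds hold for $\varphi_{t-s}$.

Let $\cE$ be the event that
\[
\abs{g_s^{-1}g_t-a_{t-s}}+\sqrt\kappa\,\abs{W_t-W_s}\le\kappa^{1/3}\quad\text{for all }0\le s\le t\le\min\{s+1,L^2\}.
\]
On a time interval of length $2$, the supremum of the left side has $k$-th moment $O(\kappa^{k/2})$ for every $k$. Thus $\mathbf P(\cE)\ge1-\kappa$ for small $\kappa$. On $\cE$, Gr\"onwall's lemma gives the following tracking property for times in $[0,L^2]$.
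\begin{enumerate}
\item[(T)] On a time interval of bounded length, $xg_t$ stays $O(\kappa^{1/3})$ close to the geodesic through either of its endpoints. On a time interval of length at most $L/10$ during which $V(xg_t,y_t)=v(y_t)$, the path $y_t$ stays $\kappa^{1/4}$ close to the $\varphi$-orbit through either of its endpoints.
\end{enumerate}
When $\kappa=0$ we set $L=\infty$, and all these errors vanish.

A displacement of the initial base point propagates according to
\begin{equation}\label{e:prop}
xe^{\sigma N_0}g_s=xg_se^{\sigma N_s},\qquad\text{where }N_s=g_s^{-1}N_0g_s .
\end{equation}
The next lemma provides stable and unstable directions for the noisy flow.

\begin{lemma}\label{l:dir}
On $\cE$, for each $t\le L^2$ there exist $N_0^\pm$ such that for $0\le s\le t$ we have
\begin{align*}
\abs{N^+_s}&\le Ce^{-3s/4},&N_0^+&=Y^++O(\kappa^{1/3}),\\
\abs{N^-_s}&\le Ce^{-3(t-s)/4},&N_t^-&=Y^-+O(\kappa^{1/3}).
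\end{align*}
The constants are universal, and $N_0^-$ is a positive multiple of $Y^-$.
\end{lemma}
\begin{proof}
For $\xi\in\R^2$, let $N(\xi)$ be the matrix of $\xi'\mapsto\det(\xi,\xi')\,\xi$. Then $gN(\xi)g^{-1}=N(g\xi)$ for $g\in\SL_2(\R)$. Also $\abs{N(\xi)}=\abs\xi^2$, $N(e_1)=Y^+$ and $N(e_2)=-Y^-$. The unit time increments of $g$ are $\kappa^{1/3}$ close to $a_1$. Hence they preserve a cone of aperture $O(\kappa^{1/3})$ around $e_1$, and stretch its vectors by at least $e^{3/8}$. Their inverses do the same around $e_2$. It remains to take $N_0^+=N(g_te_1/\abs{g_te_1})$ and $N_0^-=Y^-/\abs{g_t^{-1}e_2}^2$.
\end{proof}

An \emph{unstable arc} is a curve $\sigma\mapsto xe^{\sigma N}$ with $N=Y^-+O(\kappa^{1/3})$, and its \emph{length} is the length of the parameter interval. By Lemma~\ref{l:dir}, the images of a horocycle arc $\sigma\mapsto xn^-_\sigma$ under the noisy base flow are unstable arcs, and their lengths grow exponentially. The horocycle flow on $B$ is uniquely ergodic~\cite{Fur73}. Cutting an arc into pieces of large fixed length, and comparing each piece with a horocycle, we obtain the following.
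\begin{enumerate}
\item[(H)] For every nonempty open $U\subset B$ there exist $S,c>0$ such that, for small $\kappa$, every unstable arc of length at least $S$ has a fraction at least $c$ of its length in $U$.
\end{enumerate}

\section{Slow escape from the separatrices (Proposition~\ref{p:lower})}\label{s:lower}

We first show that keeping the shears off costs a bounded factor per exposure. In this section $r$ is small and $\kappa\in\{0,r^{100}\}$.

\begin{lemma}\label{l:off}
There exists $c>0$ with the following property. Fix a realization of the noise in $\cE$, and times $t_1<\dots<t_k$ in $[0,\abs{\ln r}^2]$ with $t_{j+1}-t_j\ge5\abs{\ln r}$. Then
\[
m\Bigl\{x:\ xg_t\notin O\text{ for all }t\in\textstyle\bigcup_j[t_j,t_j+R_0]\Bigr\}\ge c^k .
\]
\end{lemma}
\begin{proof}
Since $\gamma_-$ is disjoint from $O$, there exist a nonempty open set $U$ and $\delta_1>0$ such that geodesics starting within $3\delta_1$ of $U$ stay at distance at least $\delta_1$ from $O$ for time $R_0$. By (T), it suffices to make $xg_{t_j}$ lie within $3\delta_1$ of $U$ for every $j$.

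Suppose $xg_{t_1}\in U$, and take the horocycle arc $\sigma\mapsto xn^-_\sigma$, starting at $x$, whose image at time $t_1$ has length $\delta_1$. An arc of length at least $\delta_1$ at time $t_j$ has length at least $c\delta_1r^{-3}$ at time $t_{j+1}$. At that time, cut it into pieces with lengths in $[\delta_1,2\delta_1]$, and keep those that meet $U$. By (H) we keep a fixed fraction at each step, and all points kept to the end belong to the set in the statement. We conclude by integrating over $x$ and using the invariance of $m$ under $n^-_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Let $t\le\abs{\ln r}^2$, and fix a realization in $\cE$. Given $y$ with $\abs{H(y)}\le r$, let $\tilde y$ solve the unstirred equation
\[
d\tilde y_s=v(\tilde y_s)\,ds+\sqrt{2\kappa}\,dW_s,\qquad\tilde y_0=y .
\]
By (T), $H(\tilde y_s)$ changes by $O(\kappa^{1/4})$ in unit time, and so $\abs{H(\tilde y_s)}\le2r$ for $s\le t$. Let $t_1$ be the first time at which $d(\tilde y)\ge2/5$, and $t_{j+1}$ be the first such time that is at least $t_j+R_0$. Lemma~\ref{l:cell} and (T) give $t_{j+1}-t_j\ge5\abs{\ln r}$. Thus at most $1+t/\abs{\ln r}$ of these times lie in $[0,t]$.

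These times do not depend on $x$. For $x$ in the set from Lemma~\ref{l:off}, equation~\eqref{e:quiet} shows that $\Phi^x_{0,s}(y)=\tilde y_s$ for all $s\le t$. Consequently
\begin{equation}\label{e:stay}
m\bigl\{x:\abs{H(\Phi^x_{0,t}(y))}\le2r\bigr\}\ge ce^{-Ct/\abs{\ln r}} .
\end{equation}

Let $G=\chi(H/r)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[-2,2]$, and vanishes outside $[-3,3]$. The area of $\{\abs H\le r\}$, the mean $\bar G$ of $G$, and $\norm{G-\bar G}^2$ are all comparable to $r\abs{\ln r}$. Hence $\theta_r=(G-\bar G)/\norm{G-\bar G}$ satisfies the stated $C^k$ bounds, and~\eqref{e:stay} implies
\[
\ip{S_\kappa(t)\theta_r,\theta_r}=\frac{\E\int_MG\cdot(G\circ Z_t)-\bar G^2}{\norm{G-\bar G}^2}\ge ce^{-Ct/\abs{\ln r}}-Cr\abs{\ln r}.
\]
When $t/\abs{\ln r}^2$ is below a small constant, the last term is at most half of the first.
\end{proof}

\section{The resolvent bound (Proposition~\ref{p:res})}\label{s:res}

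We argue by contradiction. If Proposition~\ref{p:res} is false, then along a sequence $\kappa\to0$ there exist $\lambda=\lambda_\kappa\in\R$ and mean-zero functions $f=f_\kappa$ such that
\begin{equation}\label{e:quasi}
\norm f=1\qquad\text{and}\qquad\eta L\to0,\quad\text{where }\eta=\norm{(\cL-i\lambda)f}.
\end{equation}
All limits below are taken along this sequence. The energy identity gives
\begin{equation}\label{e:energy}
\kappa\norm{\nabla f}^2\le\eta .
\end{equation}
Duhamel's formula gives $\norm{e^{t\cL}f-e^{i\lambda t}f}\le\eta t$. Since $Z_t$ preserves volume, it follows that
\begin{equation}\label{e:path}
\E\norm{f\circ Z_t-e^{i\lambda t}f}^2=2-2\operatorname{Re}\ip{e^{t\cL}f,e^{i\lambda t}f}\le2\eta t .
\end{equation}
Thus, up to a phase, $f$ is almost constant along noisy trajectories for times much longer than $L$. We will draw two incompatible conclusions from this.

\begin{lemma}\label{l:conc}
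Every sequence satisfying~\eqref{e:quasi} has a subsequence along which
\begin{equation}\label{e:conc}
\int_{B\times D}\abs f^2\to0\quad\text{for every compact }D\subset\T^2\setminus\Sigma .
\end{equation}
\end{lemma}

\begin{lemma}\label{l:escape}
No sequence satisfies both~\eqref{e:quasi} and~\eqref{e:conc}.
\end{lemma}

Together these lemmas prove Proposition~\ref{p:res}, and the rest of the paper is devoted to them.

\section{Concentration at the saddles (Lemma~\ref{l:conc})}\label{s:conc}

The functions $f$ may oscillate at any frequency up to $\kappa^{-1/2}$. We therefore pass to the limit in quadratic observables, as in the theory of defect measures~\cite{Tar90,Ger91}. A noisy version of Mautner's argument~\cite{Mau57} will show that the limit is regular in $x$. Following heteroclinic orbits, as in~\cite{BV04}, we will then see that it is invariant under the shears. The absence of invariant measures on directions is the mechanism behind Furstenberg's criterion~\cite{Fur63,AV10}, and related conditions are used to obtain spectral gaps in~\cite{DD25}.

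Let $\cP$ be the algebra of classical pseudodifferential operators of order $0$ on $\T^2$, and $\cA$ be its closure in the operator norm. For an area preserving diffeomorphism $\psi$, let $U_\psi\phi=\phi\circ\psi$ and $\psi^*P=U_\psi PU_\psi^{-1}$. We use two standard facts.
\begin{enumerate}
\item The $C^*$-algebra $\cA$ is separable and contains the compact operators. The principal symbol identifies the quotient with $C(\T^2\times S^1)$. The map $\psi^*$ preserves $\cP$, and acts on symbols by the cotangent lift of $\psi$ (see~\cite{See65}).
\item For every $P\in\cP$, the seminorm
\[
[P]=\sup\bigl\{\norm{[w\cdot\nabla,P]}:\ w\in C^\infty,\ \nabla\cdot w=0,\ \norm w_{C^1}\le1\bigr\}
\]
is finite. This is the Calder\'on commutator estimate~\cite{Cal65,CM78}.
\end{enumerate}
If $\partial_\sigma\psi_\sigma=w_\sigma\circ\psi_\sigma$ with $w_\sigma$ divergence free, then $\partial_\sigma\psi_\sigma^*P=\psi_\sigma^*[w_\sigma\cdot\nabla,P]$. Also $[w\cdot\nabla,\psi^*P]=\psi^*[\psi_*w\cdot\nabla,P]$. These identities and~\eqref{e:gron} imply
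\begin{equation}\label{e:iso}
\norm{\psi_\sigma^*P-\psi_0^*P}\le\abs\sigma\,[P]\sup_{\abs{\sigma'}\le\abs\sigma}\norm{w_{\sigma'}}_{C^1},\qquad[\varphi_t^*P]\le e^{\abs t/8}[P].
\end{equation}

\subsection{Invariance along horocycles}

\begin{lemma}\label{l:hol}
There exist matrices $N^\pm=N^\pm(\kappa)\to Y^\pm$ and area preserving diffeomorphisms $\psi^\pm_{x,\sigma}$ of $\T^2$, for $x\in B$ and $\abs\sigma\le1$, such that
\begin{gather}
\label{e:hol1}\sup_{\abs\sigma\le1}\int_M\bigl|f\bigl(xe^{\sigma N^\pm},\psi^\pm_{x,\sigma}(y)\bigr)-f(x,y)\bigr|^2\to0,\\
\label{e:hol2}\norm{(\psi^\pm_{x,\sigma})^*P-P}\le C\abs\sigma\,[P]\quad\text{for all }P\in\cP .
\end{gather}
\end{lemma}
\begin{proof}
Let $t=2L$. By~\eqref{e:path}, for each $\kappa$ we can fix a realization in $\cE$ such that $\norm{f\circ Z_t-e^{i\lambda t}f}\to0$. Let $N^\pm_s$ be given by Lemma~\ref{l:dir}. Then $\abs{N_t^+}+\abs{N_0^-}\le C\kappa^{3/2}$. By~\eqref{e:energy}, translating $f$ by $e^{\sigma N_t^+}$ or $e^{\sigma N_0^-}$ changes it by $O(\kappa)$ in $L^2$.

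For either sign, let $\Phi^\sigma_{s,s'}$ denote the fiber flow with initial base point $xe^{\sigma N_0^\pm}$. Write $\approx$ for equality up to an error that vanishes in $L^2(M)$, uniformly in $\sigma$. All maps involved preserve volume, and so~\eqref{e:prop} gives
\begin{gather*}
f\bigl(xe^{\sigma N_0^+},(\Phi^\sigma_{0,t})^{-1}\Phi^0_{0,t}(y)\bigr)\approx e^{-i\lambda t}f\bigl(xg_te^{\sigma N_t^+},\Phi^0_{0,t}(y)\bigr)\approx f(x,y),\\
f\bigl(xg_te^{\sigma N_t^-},\Phi^\sigma_{0,t}(y)\bigr)\approx e^{i\lambda t}f\bigl(xe^{\sigma N_0^-},y\bigr)\approx f\bigl(xg_t,\Phi^0_{0,t}(y)\bigr).
\end{gather*}
This proves~\eqref{e:hol1} with $N^+=N_0^+$, $N^-=N_t^-$, and
\[
\psi^+_{x,\sigma}=(\Phi^\sigma_{0,t})^{-1}\circ\Phi^0_{0,t},\qquad\psi^-_{xg_t,\sigma}=\Phi^\sigma_{0,t}\circ(\Phi^0_{0,t})^{-1}.
\]
Let $V^\pm_s=(N_s^\pm V)(xg_se^{\sigma N_s^\pm},\cdot)$, where $N_s^\pm$ acts as a derivative in the base variable. By variation of constants, the isotopies $\sigma\mapsto\psi^+$ and $\sigma\mapsto\psi^-$ are generated by the divergence free fields
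\[
-\int_0^t(\Phi^\sigma_{0,s})^{-1}_*V^+_s\,ds\qquad\text{and}\qquad\int_0^t(\Phi^\sigma_{s,t})_*V_s^-\,ds .
\]
By~\eqref{e:gron} and Lemma~\ref{l:dir}, their $C^1$ norms are at most $C\int_0^\infty e^{s/8-3s/4}\,ds$. Now~\eqref{e:iso} implies~\eqref{e:hol2}.
\end{proof}

Let $\Pi\in\cP$ be the orthogonal projection onto the constants in $L^2(\T^2)$.

\begin{lemma}\label{l:mean}
The fiber average $\bar f(x)=\Pi f(x,\cdot)$ converges to $0$ in $L^2(B)$.
\end{lemma}
\begin{proof}
Averaging in $y$ in~\eqref{e:hol1} shows that $\norm{\bar f(\cdot\,g)-\bar f}\to0$, uniformly over $g=e^{\sigma N^\pm}$ with $\abs\sigma\le1$. The map $(\sigma_1,\sigma_2,\sigma_3)\mapsto n^+_{\sigma_1}n^-_{\sigma_2}n^+_{\sigma_3}$ is a submersion where $\sigma_2\ne0$. Thus, for small $\kappa$, products of three such $g$ cover a fixed open subset of $\SL_2(\R)$. Taking further products, the convergence is uniform over $g$ in any compact set. Since $B$ is compact, averaging over a large compact set gives $\iint\abs{\bar f(x)-\bar f(x')}^2\,dm\,dm\to0$. As $\bar f$ has mean zero, the lemma follows.
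\end{proof}

\subsection{The limiting states}
Recall that a \emph{state} on $\cA$ is a positive linear functional $\omega$ with $\omega(I)=1$. It is invariant under $\psi$ if $\omega(\psi^*P)=\omega(P)$ for all $P$. For the rest of this section, $\Phi^x_t$ denotes the fiber flow $\Phi^x_{0,t}$ with $\kappa=0$.

\begin{lemma}\label{l:state}
After passing to a subsequence, there exist states $\omega_x$ on $\cA$, weak-$*$ continuous in $x\in B$, such that for every norm continuous $P\colon B\to\cA$ we have
\begin{equation}\label{e:limit}
\int_B\ip{P(x)f(x,\cdot),f(x,\cdot)}\,dm\to\int_B\omega_x(P(x))\,dm .
\end{equation}
Moreover, for all $P\in\cP$, $x\in B$ and $\sigma,t\in\R$, we have
\begin{gather}
\label{e:lip}\abs{\omega_{xn^\pm_\sigma}(P)-\omega_x(P)}\le C\abs\sigma\,[P],\\
\label{e:equi}\omega_{xa_t}(P)=\omega_x\bigl((\Phi^x_t)^*P\bigr).
\end{gather}
\end{lemma}
\begin{proof}
For $P\in\cA$ let $\rho_P(x)=\ip{Pf(x,\cdot),f(x,\cdot)}$, and note that $\abs{\rho_P}\le\norm P\rho_I$. By separability, we may assume that $\rho_P\,dm$ converges weakly to a measure $\mu_P$ for every $P$. For $P\in\cP$ and $\abs\sigma\le1$, Lemma~\ref{l:hol} gives
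\begin{equation}\label{e:rholip}
\abs{\rho_P(xe^{\sigma N^\pm})-\rho_P(x)}\le C\abs\sigma\,[P]\,\rho_I(x)+o(1),
\end{equation}
where the last term vanishes in $L^1(B)$. Since $[I]=0$, the probability measure $\mu_I$ is invariant under both horocycle flows, and so $\mu_I=m$. Consequently $\mu_P$ has a density $\omega_x(P)$ that is bounded by $\norm P$. By~\eqref{e:rholip}, it satisfies~\eqref{e:lip} almost everywhere for each $\sigma$.

Every $g$ near the identity is a product of a bounded number of factors $n^\pm_\sigma$ with small $\sigma$. Thus right translations act continuously on this density in $L^\infty(B)$, and it has a continuous representative. These representatives are linear and positive in $P$, and extend to $\cA$ by continuity. A partition of unity now gives~\eqref{e:limit}.

To prove~\eqref{e:equi}, take $\phi\in C^\infty(B)$, and let $Q_t$ be the operator on $L^2(M)$ that acts by $\phi(xa_t)(\Phi^x_t)^*P$ on the fiber over $x$. This is the conjugate of $Q_0$ by the flow of $u$. Hence $\partial_tQ_t=[u\cdot\nabla,Q_t]$, and both $Q_t$ and $Q_t^*$ are bounded on $H^1(M)$, locally uniformly in $t$. Write
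\[
u\cdot\nabla f=i\lambda f-\kappa\Delta f+(\cL-i\lambda)f .
\]
The terms containing $\lambda$ cancel in the commutator, and we obtain
\[
\abs{\partial_t\ip{Q_tf,f}}=\bigl|\ip{Q_tf,u\cdot\nabla f}+\ip{u\cdot\nabla f,Q_t^*f}\bigr|\le C\bigl(\eta+\kappa\norm f_{H^1}^2\bigr)\to0 .
\]
Using~\eqref{e:limit}, this shows
\[
\int_B\phi(xa_t)\,\omega_x\bigl((\Phi^x_t)^*P\bigr)\,dm=\int_B\phi(x)\,\omega_x(P)\,dm .
\]
Since $\phi$ is arbitrary and both sides of~\eqref{e:equi} are continuous in $x$, the proof is complete.
\end{proof}

\begin{lemma}\label{l:inv}
The state $\omega_*=\omega_x$ is the same for all $x\in\gamma_-\cup\gamma_+$. It is invariant under the group $\mathcal G$ generated by the flows of $v$, $w_1$ and $w_2$.
\end{lemma}
\begin{proof}
Suppose the forward orbit of $x$ avoids $O$ and is asymptotic to $\gamma_+$. Then $x=x_+n^+_\sigma$ for some $x_+\in\gamma_+$ and $\sigma\in\R$, and $\Phi^x_t=\Phi^{x_+}_t=\varphi_t$ for $t\ge0$. By~\eqref{e:equi}, \eqref{e:comm}, \eqref{e:lip} and~\eqref{e:iso},
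\[
\abs{\omega_x(P)-\omega_{x_+}(P)}=\abs{(\omega_{xa_t}-\omega_{x_+a_t})(\varphi_{-t}^*P)}\le C\abs\sigma e^{-t}e^{t/8}[P].
\]
Letting $t\to\infty$ gives $\omega_x=\omega_{x_+}$. In the same way, if the backward orbit of $x$ avoids $O$ and is asymptotic to $\gamma_-$, then $\omega_x=\omega_{x_-}$ for some $x_-\in\gamma_-$.

Both statements apply to $x_0$. By~\eqref{e:equi}, the states over $\gamma_-$ are invariant under $\varphi_1$, and those over $\gamma_+$ are invariant under $\varphi_{\sqrt2}$. Thus $\omega_{x_0}$ is invariant under both. Since $t\mapsto\varphi_t^*P$ is norm continuous, $\omega_{x_0}$ is invariant under every $\varphi_t$. Now~\eqref{e:equi} shows that $\omega_x=\omega_{x_0}$ on $\gamma_-\cup\gamma_+$.

For $i\in\{1,\dots,4\}$, the backward orbit of $x_i$ and the forward orbit of $x_ia_1$ avoid $O$. Hence $\omega_{x_i}=\omega_{x_ia_1}=\omega_*$, and so $\omega_*$ is invariant under $\Phi^{x_i}_1=\varphi_1\circ e^{\varepsilon\delta^3w_i}$. It is therefore invariant under the flows of $w_1$ and $w_2$ at times $\varepsilon\delta^3$ and $\sqrt2\,\varepsilon\delta^3$, and hence at all times.
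\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:conc}]
Choose an open interval $J\subset\T$ on which $F>0$ and $F'\neq0$. We claim that
\begin{equation}\label{e:cover}
\bigcup_{\psi\in\mathcal G}\psi(J\times J)=\T^2\setminus\Sigma .
\end{equation}
Indeed, every $\varphi$-orbit outside $\Sigma$ contains a point where $\abs{\sin p}=1$ or $\abs{\sin q}=1$. In the first case $w_1$ moves $q$ into $J$, and then $w_2$ moves $p$ into $J$. The second case is symmetric.

Next we show that $\omega_*$ vanishes on compact operators. On these it has the form $P\mapsto\operatorname{tr}(\varrho P)$ for a nonnegative trace class operator $\varrho$, and $\varrho$ commutes with $U_\psi$ for all $\psi\in\mathcal G$. If $\varrho\ne0$, then an eigenspace $E$ with positive eigenvalue is finite dimensional and $\mathcal G$-invariant. It has a basis of eigenfunctions $\phi$ of the time one map of $w_1$. If $\phi$ has eigenvalue $c$, then its Fourier coefficients in $q$ satisfy
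\[
\bigl(e^{ikF(p)}-c\bigr)\phi_k(p)=0 .
\]
Thus $\phi_k=0$ almost everywhere on $J$ for $k\ne0$, and every function in $E$ is independent of $q$ on $J\times\T$. Similarly it is independent of $p$ on $\T\times J$, and hence constant on $J\times J$. By invariance of $E$, equation~\eqref{e:cover}, and connectedness of $\T^2\setminus\Sigma$, the space $E$ consists of constants. This gives $\omega_*(\Pi)>0$. However, Lemma~\ref{l:mean} and~\eqref{e:limit} show that the nonnegative continuous function $x\mapsto\omega_x(\Pi)$ has integral zero. Hence $\varrho=0$.

It follows that $\omega_*$ integrates the principal symbol against a probability measure on $\T^2\times S^1$, which is invariant under the cotangent lift of $\mathcal G$. The flow of $w_1$ fixes $p$, and sends a covector $(\xi_p,\xi_q)$ to $(\xi_p-tF'(p)\xi_q,\xi_q)$. By Poincar\'e recurrence, $\xi_q=0$ almost everywhere over $J\times\T$. Similarly $\xi_p=0$ almost everywhere over $\T\times J$. Thus there is no mass over $J\times J$, and by~\eqref{e:cover} all the mass lies over $\Sigma$.

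Let $\nu_x$ be the probability measure on $\T^2$ obtained by restricting $\omega_x$ to multiplication operators. We have shown that $\nu_x(\Sigma)=1$ for $x\in\gamma_-$. By~\eqref{e:limit}, it only remains to show that $\nu_x(\Sigma)$ is independent of $x$. Let $\phi_t\colon\T^2\to[0,1]$ be smooth, equal to $1$ on $\Sigma$, and supported within $e^{-\abs t/2}$ of $\Sigma$, with $[\phi_t]\le Ce^{\abs t/2}$. The maps $\Phi^x_t$ fix $\Sigma$, and so~\eqref{e:gron} shows that $\phi_t\circ\Phi^x_t\to\mathbf 1_\Sigma$ pointwise as $\abs t\to\infty$. By~\eqref{e:equi},
\[
\nu_x(\Sigma)=\lim_{t\to\pm\infty}\nu_{xa_t}(\phi_t).
\]
If $x'=xn^\pm_\sigma$, then~\eqref{e:lip} gives $\abs{\nu_{x'a_t}(\phi_t)-\nu_{xa_t}(\phi_t)}\le C\abs\sigma e^{-\abs t/2}$ as $t\to\pm\infty$. Thus $\nu_x(\Sigma)$ is constant along both families of horocycles, and hence on $B$.
\end{proof}

\section{Escape from the saddles (Lemma~\ref{l:escape})}\label{s:escape}

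Throughout this section we assume~\eqref{e:quasi} and~\eqref{e:conc}. Define the \emph{depth} of a point $y$ by
\[
\ell(y)=1-\tfrac12\ln\bigl(H(y)^2+r^2\bigr),\qquad\text{where }r=\kappa^{1/100}.
\]
Note that $0\le\ell\le CL$, $\norm\ell_{C^2}\le Cr^{-2}$, and $v\cdot\nabla\ell=0$. We will use $\ell$ as a Lyapunov function, in the manner of~\cite{EM04}. A shear increases the depth by $O(1)$ on average, and resets it to $O(1)$ with positive probability. Since the time spent near a saddle is proportional to the depth, this will be incompatible with~\eqref{e:conc}.

Choose $T=T_\kappa$ such that $T/L\to\infty$, $\eta T\to0$ and $2L+T\le L^2$. Start the process $Z$ with density $\abs f^2$, and let $\mu=\mu_\kappa$ be the average of its laws over $t\in[2L,2L+T]$. By~\eqref{e:path}, the total variation distance between $\mu$ and the initial law tends to $0$. Hence
\begin{equation}\label{e:muconc}
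\mu(B\times D)\to0\quad\text{for every compact }D\subset\T^2\setminus\Sigma .
\end{equation}
Dynkin's formula gives $\abs{\int\cL G\,d\mu}\le2\norm G_{L^\infty}/T$ for smooth $G=G_\kappa$. Thus
\begin{equation}\label{e:dynkin}
\int\cL G\,d\mu\to0\quad\text{whenever }\norm G_{L^\infty}\le CL .
\end{equation}
Let $\Psi_t$ be the flow of $u$. If in addition $\norm G_{C^2}\le Cr^{-2}$, then applying the same bound to $G\circ\Psi_s$ shows that for each fixed $t$,
\begin{equation}\label{e:almostinv}
\int u\cdot\nabla G\,d\mu\to0\qquad\text{and}\qquad\int(G\circ\Psi_t-G)\,d\mu\to0 .
\end{equation}

\subsection{Decomposition into curves}
The next lemma is a noisy version of the decomposition into standard pairs used in~\cite{Dol04}. It says that the fiber coordinate is almost constant along a curve that has not been stirred recently.

\begin{lemma}\label{l:curves}
Up to an error $O(\kappa)$ in total variation, $\mu$ is an average of laws of $(x(\sigma),y(\sigma))$, where $\sigma$ is uniform on $[0,\delta]$, $x(\cdot)$ is an unstable arc, and $y(\cdot)$ is smooth. Moreover, there is a constant $C_0$, independent of $R$ and $\delta$, such that the following hold for each $\sigma$ and each $t_1\in[0,L/10]$.
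\begin{enumerate}
\item[(a)] If $d(\varphi_{-t}(y(\sigma)))<1/4$ for $0\le t\le t_1$, then $\abs{y'(\sigma)}\le C_0e^{-t_1/2}$.
\item[(b)] If $x(\sigma)$ lies in a tube with $-1\le\tau\le0$, and $d(\varphi_{-t}(y(\sigma)))<1/4$ for $R\le t\le t_1$, then $\abs{y'(\sigma)}+\abs{y''(\sigma)}\le C_0e^{-\max\{R,t_1\}/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $t\in[2L,2L+T]$ and a realization in $\cE$, and let $N_s=N_s^-$ be given by Lemma~\ref{l:dir}. Since $\abs{N_0}\le C\kappa^{3/2}$, translating $\abs f^2$ by $e^{\sigma N_0}$ changes it by $O(\kappa)$ in $L^1$. This gives the decomposition, with the curves $\sigma\mapsto Z_t(xe^{\sigma N_0},y)$.

Let $y_s(\sigma)$ be the fiber coordinate at time $s\le t$. Its derivatives in $\sigma$ vanish at $s=0$, and satisfy
\begin{align*}
\partial_sy_s'&=D_yV\,y_s'+N_sV,\\
\partial_sy_s''&=D_yV\,y_s''+N_s^2V+2(N_sD_yV)y_s'+D_y^2V(y_s',y_s').
\end{align*}
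Set $t_2=t_1$ in case (a), and $t_2=\max\{R,t_1\}$ in case (b). In case (b), the backward geodesic from $x(\sigma)$ stays in the tube, at a positive distance from $O$, for time $R$. In both cases, applying (T) backwards in time with a continuity argument shows that the trajectory lies in the open set described in~\eqref{e:quiet} for $s\in[t-t_2,t]$. The terms containing $N_s$ vanish for these $s$. Since $\abs{D_yV}\le1/8$ and $\abs{N_s}\le Ce^{-3(t-s)/4}$, the first equation gives
\[
\abs{y_s'}\le C\exp\bigl(-\tfrac58\max\{t-s,t_2\}\bigr).
\]
The forcing in the second equation is bounded by a multiple of the square of the right side, and so $\abs{y_t''}\le Ce^{-t_2}$. The constants only depend on a bound for $\norm V_{C^2}$.
\end{proof}

\subsection{The change of depth in a tube}

\begin{lemma}\label{l:valve}
Let $y_1$ be the midpoint of an edge. There exist a neighborhood $D_1$ of $y_1$, and a nonempty open set $U$ contained in the part $\{-1<\tau<0\}$ of a tube, such that $\int_{U\times D_1}\ell\,d\mu\to0$.
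\end{lemma}
\begin{proof}
Let $\zeta$ be a smooth nondecreasing function that equals $0$ on a neighborhood of $(-\infty,-1]$ and $1$ on a neighborhood of $[0,\infty)$. Given $(x,y)\in\cT_i\times\T^2$, follow the flow of $u$ through the tube, and let $z_-$ and $z_+=e^{\alpha w_i}(z_-)$ be the values of $z=\varphi_{-\tau}(y)$ at $\tau=0$ and $\tau=1$. Define
\[
G=(1-\zeta(\tau))\,\ell(z_-)+\zeta(\tau)\,\ell(z_+)
\]
over the tubes, and $G=\ell$ elsewhere. The two formulas agree near the boundary of the tubes, and $G$ satisfies the bounds required in~\eqref{e:almostinv}. As $z_\pm$ are constant along the flow, we obtain
\begin{equation}\label{e:balance}
\int\zeta'(\tau)\,\mathcal J\,d\mu\to0,\qquad\text{where }\mathcal J=\ell(e^{\alpha w_i}(z))-\ell(z).
\end{equation}
Here the integral is over all four tubes. Write $\mathcal J=\mathcal J_+-\mathcal J_-$ for the positive and negative parts. We claim that
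\begin{equation}\label{e:Jplus}
\int\zeta'(\tau)\,\mathcal J_+\,d\mu\le C\mu\bigl(B\times\{d\ge\tfrac14\}\bigr)+O(\kappa L).
\end{equation}

Let us first see how~\eqref{e:Jplus} finishes the proof. With~\eqref{e:muconc} and~\eqref{e:balance}, it gives $\int\zeta'\mathcal J_-\,d\mu\to0$. By symmetry, suppose $\sin q=0$ at $y_1$, and take
\[
U=\bigl\{x\in\cT_1:\ \alpha(x)>\tfrac12\varepsilon\delta^3,\ \zeta'(\tau)>\tfrac12\bigr\}.
\]
For $x\in U$, the shear $e^{\alpha w_1}$ moves $\varphi_{-\tau}(y_1)$ a definite distance away from $\{H=0\}$. Thus, if $D_1$ is small, then $\mathcal J_-\ge\ell-C$ on $U\times D_1$. The lemma now follows from~\eqref{e:muconc}.

It remains to prove~\eqref{e:Jplus}. By Lemma~\ref{l:curves}, it suffices to consider a curve on which $\zeta'\mathcal J$ is not identically zero, and show that it lies over $\{d\ge1/4\}$ and that the average of $\mathcal J_+$ along it is bounded. By symmetry, assume the relevant shear is $(0,c_1F(p))$, with $c_1\in\{1,\sqrt2\}$. The arc $x(\cdot)$ lies in the part $\{-1\le\tau\le0\}$ of the tube, and up to $O(\kappa^{1/3})$ in $C^2$ its coordinates are $(s_0+\sigma e^{-\tau_0},s_0',\tau_0)$.

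Write $z(\sigma)=(p(\sigma),q(\sigma))$. Since $F(p(\sigma))\ne0$ for some $\sigma$, Lemma~\ref{l:curves}(b) with $t_1=0$ shows that $\abs{\sin p(\sigma)}\ge1/4$ and $d(y(\sigma))\ge1/4$ on the whole curve, provided $R$ is large. By Lemma~\ref{l:cell}, we may now use Lemma~\ref{l:curves}(b) with $t_1=-10\ln\max\{\abs{H(y(\sigma))},r\}$. This gives
\[
\abs{y'}+\abs{y''}\le C_0e^{-R/4}e^{-t_1/4}\le C_0e^{-R/4}\bigl(\abs{H(y)}+r\bigr).
\]
In particular, $\abs H+r$ varies by at most a factor of $2$ along the curve. If $\abs{H(y(0))}\le r$, then $\mathcal J\le C$ and we are done. Otherwise, let $q_0\in[-\pi/2,\pi/2]$ be equal to $q(0)$ modulo $\pi$, and note that $\abs H+r\le4\abs{q_0}$ along the curve.

Use $\xi=(s_0+\sigma e^{-\tau_0})/\delta$ as the parameter. It ranges over an interval of length at least $1$. Modulo $\pi$, the second coordinate of $z$ after the shear is
\[
\tilde q(\xi)=q_0+A\,b(\xi)+\mathrm{err}(\xi),\qquad\text{where }A=c_1\varepsilon\delta^3\,b(s_0'/\delta)\,F(p(0)).
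\]
Since $\norm\alpha_{C^2}\le C$ on this part of the tube and $\kappa^{1/3}=o(r)$, we have
\begin{equation}\label{e:err}
\norm{\mathrm{err}}_{C^2}\le Ce^{-R/4}\abs{q_0}+O(\kappa^{1/3})\le\tfrac14\abs{q_0}.
\end{equation}
Here $C$ is independent of $R$ and $\delta$, and the last inequality holds if $R$ is large and $\kappa$ is small. After the shear $\abs H\ge c\abs{\tilde q}$, and hence
\begin{equation}\label{e:Jbound}
\mathcal J\le C+\ln\bigl(\abs{q_0}/\abs{\tilde q}\bigr).
\end{equation}

Let $0<\epsilon\le1/4$. By~\eqref{e:err}, the set $\{\abs{\tilde q}\le\epsilon\abs{q_0}\}$ is contained in the interval $\{Ab\ge\abs{q_0}/2\}$. We compute
\[
\frac{b'}b=\frac{-2\xi}{(1-\xi^2)^2},\qquad\frac{b''}b=\frac{6\xi^4-2}{(1-\xi^2)^4}.
\]
Thus $\abs{b'}\ge b$ for $\abs\xi\ge1/2$, and $\abs{b''}\ge b$ for $\abs\xi\le1/2$. Using~\eqref{e:err} again, this interval splits into at most three subintervals, on each of which either $\abs{\tilde q'}\ge\abs{q_0}/4$ or $\abs{\tilde q''}\ge\abs{q_0}/4$. Therefore $\{\abs{\tilde q}\le\epsilon\abs{q_0}\}$ has measure at most $C\sqrt\epsilon$. By~\eqref{e:Jbound} the average of $\mathcal J_+$ is bounded, which proves~\eqref{e:Jplus}.
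\end{proof}

We now remove the restriction on the base point by moving upstream.

\begin{lemma}\label{l:upstream}
There exists $t_*$ with the following property. If $y_1$ is the midpoint of an edge and $t_0\ge t_*$, then $y_0=\varphi_{-t_0}(y_1)$ has a neighborhood $D$ such that $\int_{B\times D}\ell\,d\mu\to0$.
\end{lemma}
\begin{proof}
Let $U$ and $D_1$ be as in Lemma~\ref{l:valve}. Let $G=\chi_1\ell$, where $\chi_1$ is a smooth cutoff that is supported in $U\times D_1$ and equals $1$ on a nonempty open set $U'\times D_1'$, with $y_1\in D_1'\subset\{d\ge1/4\}$. By Lemma~\ref{l:valve} and~\eqref{e:almostinv}, we have $\int G\circ\Psi_{t_0}\,d\mu\to0$.

Assume $t_0\ge R$. Choose a neighborhood $D'$ of $y_0$, with closure disjoint from $\Sigma$, such that $\varphi_{t_0}(D')\subset D_1'$ and $5\ln(1/\abs H)\ge t_0$ on $D'$. For $y\in D'$, Lemma~\ref{l:cell} applied to $\varphi_{t_0}(y)$ gives
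\begin{equation}\label{e:near}
d(\varphi_t(y))<\tfrac14\quad\text{for }5\ln\abs{H(y)}\le t\le t_0-R .
\end{equation}
If $xa_{t_0}\in U'$, then $xa_t\notin O$ for $t_0-R\le t\le t_0$. Thus~\eqref{e:quiet} shows that $\Psi_{t_0}(x,y)=(xa_{t_0},\varphi_{t_0}(y))$, and so
\begin{equation}\label{e:pull}
G\circ\Psi_{t_0}(x,y)=\ell(y)\quad\text{whenever }xa_{t_0}\in U'\text{ and }y\in D' .
\end{equation}

By~\eqref{e:near} and Lemma~\ref{l:curves}(a), our curves satisfy $\abs{y'}\le C_0(\abs H+r)^{5/2}$ while they are over $D'$. Recall that $H(y_0)=0$. Thus, if $D$ is a sufficiently small neighborhood of $y_0$ and $\kappa$ is small, then every curve meeting $B\times D$ stays over $D'$, and $\ell$ varies by $O(1)$ along it. If $t_*$ is large, then (H) shows that $x(\sigma)a_{t_0}\in U'$ for a fixed fraction of the parameters $\sigma$. With~\eqref{e:pull} this gives
\[
\int_{B\times D}\ell\,d\mu\le C\int G\circ\Psi_{t_0}\,d\mu+C\mu(B\times D')+O(\kappa L),
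\]
and the right side tends to $0$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:escape}}

\begin{proof}[Proof of Lemma~\ref{l:escape}]
We will show that every saddle has a fixed neighborhood whose $\mu$-measure tends to $0$. Since $\mu$ is a probability measure, this contradicts~\eqref{e:muconc}. The four saddles are treated in the same way, and so we only consider $(0,0)$. Its unstable direction is the $q$-axis.

Let $\chi=\chi_0(p)\chi_0(q)$, where $\chi_0$ is a smooth even cutoff that is nonincreasing on $[0,\pi]$, equals $1$ near $0$, and has small support. On the support of $\chi$ we have $V=v$. There we define
\[
\ell_1=-\tfrac12\ln(q^2+\kappa_1),\qquad\text{where }\kappa_1=\kappa/\varepsilon .
\]
Since $q^2+\kappa_1\ge H^{100}+r^{100}\ge2^{-49}(H^2+r^2)^{50}$, we have $0\le\ell_1\le50\ell$. Using $q\sin q\cos p\ge\frac34q^2$, we compute
\[
-\cL\ell_1=\varepsilon\,\frac{q\sin q\cos p}{q^2+\kappa_1}+\varepsilon\,\frac{\kappa_1(\kappa_1-q^2)}{(q^2+\kappa_1)^2}\ge\varepsilon\,\frac{q^4+\kappa_1^2}{(q^2+\kappa_1)^2}-\frac\varepsilon4\ge\frac\varepsilon4 .
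\]

Now let $G=\chi\,(50\ell-\ell_1)$, so that $0\le G\le CL$. On the support of $\chi$ we have $\cL\ell=O(\kappa r^{-2})$ and $\kappa\abs{\nabla\ell}+\kappa\abs{\nabla\ell_1}=O(\sqrt\kappa)$. Moreover,
\[
v\cdot\nabla\chi=-\varepsilon\sin p\cos q\,\chi_0'(p)\chi_0(q)+\varepsilon\cos p\sin q\,\chi_0(p)\chi_0'(q),
\]
and the first term is nonnegative. If $D_2$ denotes the support of $\chi_0(p)\chi_0'(q)$, then these estimates give
\[
\cL G\ge\frac\varepsilon4\chi-C\ell\,\mathbf 1_{D_2}-o(1),
\]
uniformly on $M$. Integrating and using~\eqref{e:dynkin}, we obtain
\begin{equation}\label{e:final}
\int\chi\,d\mu\le C\int_{B\times D_2}\ell\,d\mu+o(1).
\end{equation}

The set $D_2$ is compact and disjoint from $\Sigma$. Near a point of $D_2$ where $H\ne0$, the depth is bounded uniformly in $\kappa$, and~\eqref{e:muconc} applies. The remaining points of $D_2$ lie on the two edges that leave the saddle. If the support of $\chi_0$ is small enough, then these points need time at least $t_*$ to reach a midpoint, and Lemma~\ref{l:upstream} applies. Covering $D_2$ by finitely many such neighborhoods, we see that the right side of~\eqref{e:final} tends to $0$. This is the desired contradiction.
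\end{proof}

\end{document}
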